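\documentclass[11pt]{amsart}
\usepackage{amssymb, enumerate}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\newenvironment{enumeratea}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}_{p}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\rB{\mathrm{B}}
\newcommand\rH{\mathrm{H}}
\newcommand\ch[2][*]{\mathrm{A}^{#1}_{#2}}
\newcommand\coh[2][*]{\mathrm{H}^{#1}_{#2}}
\newcommand\chern{\mathrm{c}}
\newcommand\ctop{\mathrm{c}_{\mathrm{top}}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SLf{\mathrm{SL}_{2}(\mathbb{F}_{p})}
\newcommand\gm{\mathbb{G}_{\mathrm{m}}}
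\newcommand\cyc{\mathrm{C}_{p}}
\newcommand\mmu{\boldsymbol{\mu}_{p}}
\newcommand\gl{\mathfrak{gl}_{p}}
\newcommand\eps{\varepsilon}
\newcommand\even{\mathrm{even}}
\newcommand\odd{\mathrm{odd}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of Vistoli's theorems on $\PGL_p$]{A short proof of Vistoli's theorems\\ on the classifying space of $\PGL_{p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $p$ be an odd prime. We give a short proof of Vistoli's description of the Chow ring and of the integral cohomology ring of the classifying space of $\PGL_{p}$. The Chow ring is obtained from two pushforwards, one from the flag variety and one from the variety of pairs of matrices that commute up to a fixed primitive $p^{\mathrm{th}}$ root of~$1$. This part of the argument works in every characteristic other than $p$.
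\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The characteristic classes of principal bundles under a complex linear algebraic group $G$ form the integral cohomology ring $\coh{G}$ of $\rB G$. Their algebraic counterparts form Totaro's Chow ring $\ch{G}$ (\cite{totaro}), which makes sense over any field. For $\GL_{n}$ both rings coincide with the ring of invariants of the Weyl group in the Chow ring of a maximal torus. For $\PGL_{n}$ they contain torsion, and they have been determined in few cases.

Let $p$ be an odd prime and let $G = \PGL_{p}$. Two subgroups of $G$ govern the answer: the maximal torus $T$, with Weyl group $W$, and a subgroup $\Gamma = \cyc\times\mmu$ of order $p^{2}$ that lies in no torus. The work closest to ours is the following.

\begin{enumerate}

\item Vezzosi (\cite{vezzosi}) found generators for $\ch{\PGL_{3}}$ by stratifying the adjoint representation, and determined the ring up to the possible vanishing of one of them.

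\item Vavpeti\v{c} and Viruel (\cite{vavpetic-viruel}) proved that the mod~$p$ cohomology of $\rB G$ is detected on $T$ and $\Gamma$. Kameko and Yagita (\cite{kameko-yagita}) computed its additive structure.

\item Vistoli (\cite{vistoli}) proved that $\ch{G} \to (\ch{T})^{W}$ is a split surjection of rings, and gave presentations of $\ch{G}$ and $\coh{G}$ as algebras over $(\ch{T})^{W}$. His proof passes through the Chow rings of three semidirect products of a torus by a finite group. It returns to $G$ by means of the stratification method and of a theorem of Totaro, according to which restriction to the normalizer of $T$ is injective.

\item Fan (\cite{fan}) gave a much shorter proof of the presentation of $\coh{G}$. It starts from the theorem of Vavpeti\v{c} and Viruel and from the surjectivity of $\coh{G} \to (\coh{T})^{W}$, quoted from Crowley and Gu (\cite{crowley-gu}), and it uses Steenrod operations and M\`ui's invariants. It does not treat the Chow ring.

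\end{enumerate}

Here we give a direct proof of the main results of \cite{vistoli}, for both rings; they are stated in Section~\ref{sec:main}. None of the results just listed is used. The idea is to cut $\ch{G}$ in two along the ideal $I$ of classes pushed forward from the flag variety. There are three steps.

\begin{enumerate}

\item\label{step:flag} The ideal $I$ maps isomorphically onto an explicit ideal of $(\ch{T})^{W}$ (Section~\ref{sec:flag}). The pushforward is antisymmetric under $W$, and it follows that any torsion in $I$ must be a multiple of the pushforward of one particular polynomial. The degree of this polynomial is less than the dimension of the flag variety, so there is no torsion.

\item\label{step:orbit} The quotient $\ch{G}/I$ is the ring of invariants of $\SLf$ in $\ch{\Gamma}/(p)$ (Section~\ref{sec:orbit}). We realize $G/\Gamma$ as a variety of pairs of invertible matrices up to scalars. At infinity one of the matrices becomes singular; its kernel has dimension prime to $p$, and this forces the contribution of the boundary into $I$. So modulo $I$ we can integrate over $G/\Gamma$ as though it were proper, and this gives an explicit inverse to the restriction map.

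\item One comparison of spectral sequences shows that $\coh{G}$ is detected on $T$ and $\Gamma$ (Section~\ref{sec:detection}).

\end{enumerate}

Steps (\ref{step:flag}) and (\ref{step:orbit}) exhibit $\ch{G}$ as a fiber product of two rings of invariants, from which the splitting, the torsion generator and the relations are all read off at once. The normalizer of $T$ plays no role in these steps. In particular Totaro's injectivity theorem is not needed, nor is the hypothesis of characteristic~$0$ that it imposes in \cite{vistoli}.

Several ingredients are borrowed. The use of the pair $T$, $\Gamma$ follows \cite{vavpetic-viruel} and \cite{vistoli}, and most of Section~\ref{sec:gamma} is classical; the invariants are Dickson's (\cite{dickson}). The cyclically permuted characters of Section~\ref{sec:torus}, and the observation that $p$ kills all torsion, come from \cite{vezzosi}. The use of the pushforward from the flag variety to control torsion goes back to Grothendieck and Demazure (see \cite{demazure}). Step~(\ref{step:orbit}) is an equivariant form of the familiar fact that a central simple algebra of prime degree with a zero divisor is split. Compactifications whose boundary splits such an algebra were exploited by Karpenko and Merkurjev (\cite{karpenko-merkurjev}), and working modulo $I$ is in the spirit of Vishik's isotropic Chow groups (\cite{vishik}). The spectral sequence of Section~\ref{sec:detection} is suggested, for the torus of $\GL_{p}$, in a remark in \cite[Section~6]{vistoli}; see also \cite{kameko}. To our knowledge the arguments for steps (\ref{step:flag}) and (\ref{step:orbit}) are new.

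\section{Notation and conventions}

Throughout, $p$ is an odd prime and $k$ is a field of characteristic different from $p$, with a chosen primitive $p^{\mathrm{th}}$ root of unity $\omega$. Statements about cohomology refer to $k = \CC$. We write $G = \PGL_{p}$, and we call $T$ the diagonal torus, $W = \mathrm{S}_{p}$ the Weyl group, and $\gl$ the space of $p\times p$ matrices, on which $G$ acts by conjugation.

The standard basis $v_{0}, \dots, v_{p-1}$ of $k^{p}$ is indexed by $\FF$. Define two matrices by
   \[
   \sigma v_{i} = v_{i+1}, \qquad \tau v_{i} = \omega^{i}v_{i}.
   \]
Then $\tau\sigma = \omega\sigma\tau$. In $G$ they generate commuting subgroups $\cyc = \langle\sigma\rangle$ and $\mmu = \langle\tau\rangle \subseteq T$, and we set $\Gamma = \cyc\times\mmu$. We also regard $\cyc$ as a subgroup of $W$; it consists of even permutations.

The ring $R = \ch{T} = \coh{T}$ is the subring of $\ZZ[x_{0}, \dots, x_{p-1}]$ generated by the $x_{i} - x_{j}$, with $W$ permuting the variables. Its component of polynomial degree $d$ is denoted by $R^{d}$. We put
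   \[
   \Delta = \prod_{i<j}(x_{j} - x_{i}), \qquad
   \delta = \prod_{i\neq j}(x_{i} - x_{j}) \in R^{W}.
   \]

We have $\ch{\Gamma} = \ZZ[\xi,\eta]/(p\xi,p\eta)$ and $\ch{\mmu} = \ZZ[\eta]/(p\eta)$ (see \cite{totaro}), where $\xi$ and $\eta$ are the first Chern classes of the characters that take $(\sigma,\tau)$ to $(\omega,1)$ and to $(1,\omega)$. It is convenient to reduce these two rings modulo $p$, which affects only degree~$0$. Thus for $\alpha\in\ch{G}$ we write
   \[
   \alpha_{T} \in R^{W} \quad\text{and}\quad \alpha_{\Gamma}\in\FF[\xi,\eta]
   \]
for the two restrictions, and restriction from $T$ to $\mmu$ becomes
   \[
   \eps\colon R \longrightarrow \FF[\eta], \qquad \eps(x_{i} - x_{j}) = (i-j)\eta.
   \]
Setting $\xi = 0$ in $\alpha_{\Gamma}$ gives $\eps(\alpha_{T})$. Finally, we set
   \[
   L = R^{W}\cap\ker\eps.
   \]
This is the ideal of $R^{W}$ generated by $p$ and by the kernel of $R^{W}\to\ch{\mmu}$.

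\section{The main results}\label{sec:main}

In characteristic $0$, all the statements of this section are due to Vistoli (\cite[Section~3]{vistoli}).

\begin{proposition}\label{prop:image}
We have $\eps(R^{W}) = \FF[\eta^{p^{2}-p}]$.
\end{proposition}

The proof is in Section~\ref{sec:torus}. The next five statements are proved in Section~\ref{sec:proofs}.

\begin{theorem}\label{thm:splitting}
The restriction $\ch{G}\to R^{W}$ has a canonical section $\phi\colon R^{W}\to\ch{G}$, which is a homomorphism of graded rings.
\end{theorem}

We use $\phi$ to make $\ch{G}$ and $\coh{G}$ into $R^{W}$-algebras.

\begin{theorem}\label{thm:chow}
There is a class $\rho\in\ch[p+1]{G}$ such that $\ch{G}$ has the presentation
   \[
   \ch{G} = R^{W}[\rho]\big/(f\rho : f\in L).
   \]
\end{theorem}

Let $\beta\in\coh[3]{G}$ be the Brauer class, that is, the obstruction to lifting the universal $G$-bundle to a $\GL_{p}$-bundle.

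\begin{theorem}\label{thm:cohomology}
The ring $\coh{G}$ is commutative. If $\rho$ also denotes the image of $\rho$ in $\coh[2p+2]{G}$, then
   \[
   \coh{G} = R^{W}[\rho,\beta]\big/(\beta^{2},\ f\rho,\ f\beta : f\in L).
   \]
\end{theorem}

Since $p\in L$, the relations include $p\rho = p\beta = 0$.

\begin{corollary}\label{cor:even}
The cycle map $\ch{G}\to\coh[\even]{G}$ is bijective.
\end{corollary}

Let $a(m)$ count the partitions of $m$ with all parts in $\{2,\dots,p\}$. Let $b'(m)$ count the pairs of non-negative integers $(i,j)$ with $(p^{2}-p)i + (p+1)j = m$, and let $b(m)$ count those with $j>0$.

\begin{theorem}\label{thm:additive}
For every integer $m$, the groups $\ch[m]{G}$ and $\coh[2m]{G}$ are isomorphic to $\ZZ^{a(m)}\oplus(\ZZ/p\ZZ)^{b(m)}$, and $\coh[2m+3]{G}$ is isomorphic to $(\ZZ/p\ZZ)^{b'(m)}$.
\end{theorem}

The last statement is proved in Section~\ref{sec:three}.

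\begin{theorem}\label{thm:three}
For $p = 3$ there are classes $\gamma_{2}\in\ch[2]{G}$ and $\gamma_{3}\in\ch[3]{G}$ such that
   \begin{align*}
   \ch{G} &= \ZZ[\gamma_{2},\gamma_{3},\delta,\rho]\big/
      (27\delta - 4\gamma_{2}^{3} - \gamma_{3}^{2},\ 3\rho,\ \gamma_{2}\rho,\ \gamma_{3}\rho),\\
   \coh{G} &= \ch{G}[\beta]\big/(\beta^{2},\ 3\beta,\ \gamma_{2}\beta,\ \gamma_{3}\beta).
   \end{align*}
\end{theorem}

\section{Preliminaries on equivariant Chow groups}\label{sec:prelim}

We use the equivariant Chow groups $\ch{G}(Y)$ of \cite{edidin-graham}. They have proper pushforwards, pullbacks, Chern classes and localization sequences, and they satisfy the projection, self-intersection and projective bundle formulas. All of these are compatible with restriction to a subgroup. For a closed subgroup $H\subseteq G$ we have $\ch{G}(G/H) = \ch{H}$. When $Y$ is proper we write $\int$ for the pushforward to a point. Beyond this formalism we need three standard facts.

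First, the Chow ring of a standard parabolic subgroup of $G$ equals that of its Levi factor, and the Chow ring of a product of general linear groups is the ring of Weyl invariants in the Chow ring of its diagonal torus (\cite{totaro}).

Second, let $F$ be the variety of complete flags in $k^{p}$. We have $\ch{G}(F) = R$, so the pushforward to a point is a map
   \[
   \pi_{*}\colon R\longrightarrow\ch{G}.
   \]
It lowers degrees by $\binom{p}{2}$, and $\pi_{*}(\alpha_{T}f) = \alpha\,\pi_{*}f$ for $\alpha\in\ch{G}$. Hence \emph{its image is an ideal, which we call $I$}. The fixed point formula for the action of $T$ on $F$ (\cite{edidin-graham-localization}) reads
   \begin{equation}\label{eq:flag}
   (\pi_{*}f)_{T} = \frac{1}{\Delta}\sum_{w\in W}\sgn(w)\,wf.
   \end{equation}

Third, let $\psi\colon Y'\to Y$ be a smooth proper equivariant morphism of smooth connected varieties, and let $\chi$ be the Euler characteristic of a fiber, that is, the degree of the top Chern class of its tangent bundle. By the projection formula,
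   \begin{equation}\label{eq:euler}
   \psi_{*}\bigl(\ctop(\mathrm{T}_{Y'/Y})\cdot\psi^{*}z\bigr) = \chi z
   \quad\text{for all } z\in\ch{G}(Y).
   \end{equation}
If the fiber is a tower of projective bundles of relative dimensions $n_{1}, n_{2}, \dots$, then $\chi = \prod(n_{i}+1)$. Formula \eqref{eq:euler} also holds in cohomology for an oriented bundle of closed manifolds, with the Euler class in place of the top Chern class (compare \cite{gottlieb}).

\section{On $\cyc\times\mmu$}\label{sec:gamma}

The basis $\sigma$, $\tau$ identifies $\Gamma$ with $\FF^{2}$, so $\SLf$ acts on $\Gamma$ and on $\FF[\xi,\eta]$. Let $\Lambda$ be the set of all $p^{2}$ linear forms in $\xi$ and $\eta$. We set
   \[
   r = \xi^{p}\eta - \xi\eta^{p}, \qquad
   q = \frac{\xi^{p^{2}}\eta - \xi\eta^{p^{2}}}{r}
     = \sum_{i=0}^{p}\xi^{(p-1)i}\eta^{(p-1)(p-i)},
   \]
and
   \[
   e = \prod_{\ell\in\Lambda\setminus\{0\}}\ell, \qquad u = -\xi^{p^{2}-p}\eta^{p-1}.
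   \]

\begin{lemma}\label{lem:dickson}\hfil
\begin{enumeratea}
\item \textup{(Dickson)} The invariants of\/ $\SLf$ in $\FF[\xi,\eta]$ form a polynomial ring on $q$ and $r$.
\item The sum $\sum_{\ell\in\Lambda}\ell^{n}$ is $0$ for $0\leq n<p^{2}-1$, and is $e$ for $n = p^{2}-1$.
\item We have $\sum_{g\in\SLf}gu = e$.
\end{enumeratea}
\end{lemma}

\begin{proof}
The determinant with rows $(z, z^{p}, z^{p^{2}})$, for $z = t, \xi, \eta$, vanishes whenever $t\in\Lambda$. Expanding it and dividing by $-r$, we find
   \begin{equation}\label{eq:moore}
   \prod_{\ell\in\Lambda}(t-\ell) = t^{p^{2}} - qt^{p} + r^{p-1}t.
   \end{equation}
In particular $e = r^{p-1}$.

The polynomials $r$ and $qr$ are $2\times2$ minors of this determinant, and are invariant. By \eqref{eq:moore}, $\xi$ and $\eta$ are integral over $\FF[q,r]$, so $q$ and $r$ are algebraically independent; moreover $\xi$ has degree at most $p^{2}-1$ over $\FF(q,r)$. By the definition of $r$, the degree of $\eta$ over $\FF(q,r,\xi)$ is at most $p$. As $\SLf$ has order $p(p^{2}-1)$, its fixed field is $\FF(q,r)$. Since $\FF[q,r]$ is normal, (a) follows.

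The logarithmic derivative of \eqref{eq:moore}, expanded in powers of $t^{-1}$, is
   \[
   \sum_{n\geq0}\Bigl(\,\sum_{\ell\in\Lambda}\ell^{n}\Bigr)t^{-n-1}
   = \frac{e}{t^{p^{2}} - qt^{p} + et} = e\,t^{-p^{2}} + \cdots,
   \]
which gives (b).

For (c), fix $\ell\neq0$. As $g$ ranges over the elements with $g\xi = \ell$, the form $g\eta$ ranges over a coset $\ell' + \FF\ell$, and $\sum_{c\in\FF}(\ell'+c\ell)^{p-1} = -\ell^{p-1}$. Hence $\sum_{g}gu = \sum_{\ell\neq0}\ell^{p^{2}-1} = e$.
\end{proof}

Let $P$ be the projective space of lines in $\gl$. It contains $G$ as an open subset. We let $G$ act on $P$ and on $P\times P$ by conjugation, and we call $X\subseteq G\times G$ the orbit of $(\sigma,\tau)$.

\begin{lemma}\label{lem:orbit}\hfil
\begin{enumeratea}
\item The representation $\gl$ contains each character of\/ $\Gamma$ exactly once. The fixed scheme of\/ $\Gamma$ in $P$ is $\Gamma$, and the tangent space of $P$ at each fixed point has top Chern class $e$.
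\item The orbit $X$ is closed in $G\times G$ and isomorphic to $G/\Gamma$.
\item The fixed points of\/ $\Gamma$ in $X$ are the pairs $(g\sigma,g\tau)$ with $g\in\SLf$. Each such automorphism $g$ of\/ $\Gamma$ is conjugation by an element of $G(k)$.
\end{enumeratea}
\end{lemma}

\begin{proof}
Conjugation by $\sigma$ and by $\tau$ multiplies the matrix $\sigma^{a}\tau^{b}$ by $\omega^{-b}$ and by $\omega^{a}$ respectively. So these $p^{2}$ matrices are eigenvectors with distinct characters, and form a basis of $\gl$. The fixed scheme consists of the corresponding reduced points, and the tangent space at each is the sum of all the non-trivial characters. This proves (a), and shows that the stabilizer of $(\sigma,\tau)$ is $\Gamma$.

Let $x$ and $y$ be invertible matrices over $\overline{k}$ with $yx = \omega xy$. Rescale $y$ so that it fixes a vector $v\neq0$. Then $yx^{i}v = \omega^{i}x^{i}v$, so $v, xv, \dots, x^{p-1}v$ is a basis and $x^{p}v$ is a multiple of $v$. Rescale $x$ so that $x^{p}v = v$. In this basis $x$ and $y$ become $\sigma$ and $\tau$. Thus $X$ is the locus $yx = \omega xy$ in $G\times G$, which proves (b).

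If $x = \sigma^{a}\tau^{b}$ and $y = \sigma^{c}\tau^{d}$, then $yx = \omega^{ad-bc}xy$, so $(x,y)\in X$ exactly when $ad - bc = 1$ in $\FF$. Since $p$ is odd we have $x^{p} = y^{p} = 1$ in $\GL_{p}$, so the basis above can be found over $k$. This proves (c).
\end{proof}

Inner automorphisms act trivially on $\ch{G}$. Therefore $\alpha_{\Gamma}\in\FF[q,r]$ for every $\alpha\in\ch{G}$.

\section{On the action of $\cyc$ on $\ch{T}$}\label{sec:torus}

Set $N = 1 + \sigma + \dots + \sigma^{p-1}$. Recall that for $i>0$ the cohomology $\rH^{i}(\cyc,-)$ is $\ker(\sigma-1)/\operatorname{im}N$ when $i$ is even, and $\ker N/\operatorname{im}(\sigma-1)$ when $i$ is odd. The map $\eps$ is equivariant for the trivial action of $\cyc$ on $\FF[\eta]$.

\begin{lemma}\label{lem:tate}
For $i>0$ and $d\geq0$, the map
   \[
   \eps\colon\rH^{i}(\cyc,R^{d})\longrightarrow\rH^{i}(\cyc,\FF\eta^{d}) = \FF\eta^{d}
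   \]
is injective. Its source vanishes unless $i$ is even and $d\equiv0\pmod p$, or $i$ is odd and $d\equiv1\pmod p$.
\end{lemma}

\begin{proof}
The elements $y_{j} = x_{j+1} - x_{j}$, for $j\in\FF$, are permuted cyclically by $\sigma$. They generate $R$, with the single relation $\sum y_{j} = 0$. So, if $S$ is the polynomial ring over $\ZZ$ on $p$ cyclically permuted variables, we have exact sequences of $\cyc$-modules
   \begin{equation}\label{eq:resolution}
   0\longrightarrow S^{d-1}\longrightarrow S^{d}\longrightarrow R^{d}\longrightarrow0.
   \end{equation}
The group $\cyc$ permutes the monomials of $S$ freely, except for the powers of the product of all the variables. Hence for $i>0$ the group $\rH^{i}(\cyc,S^{d})$ has order $p$ if $i$ is even and $p\mid d$, and is zero otherwise. It follows that $\rH^{i}(\cyc,R^{d})$ is a quotient of $\rH^{i}(\cyc,S^{d})$ for even $i$, and a subgroup of $\rH^{i+1}(\cyc,S^{d-1})$ for odd $i$. This gives the vanishing, and shows that in the two remaining cases the source has order at most $p$.

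In those cases the map is onto, hence injective. Indeed, put $\nu = y_{0}\cdots y_{p-1}$. Then $\nu^{m}$ is invariant, $y_{0}\nu^{m}$ is killed by $N$, and their images under $\eps$ are $\eta^{pm}$ and $\eta^{pm+1}$.
\end{proof}

Fix a generator $\lambda$ of $\FF^{*}$, and let $\kappa\in W$ be the permutation $i\mapsto\lambda i$. It fixes $0$, and it is odd, being a cycle of length $p-1$. Clearly
   \begin{equation}\label{eq:kappa}
   \eps(\kappa f) = \lambda^{d}\eps(f)\quad\text{for } f\in R^{d}.
   \end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:image}]
Let $f\in R^{d}$ be invariant under $W$, with $\eps(f)\neq0$. Then $p$ divides $d$ by Lemma~\ref{lem:tate}, and $p-1$ divides $d$ by \eqref{eq:kappa}. Conversely, $\eps(\delta) = \bigl((p-1)!\bigr)^{p}\eta^{p^{2}-p} = -\eta^{p^{2}-p}$.
\end{proof}

\section{On the flag variety}\label{sec:flag}

In this section we determine the ideal $I = \pi_{*}R$.

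\begin{proposition}\label{prop:ideal}
We have $\alpha_{\Gamma} = 0$ for all $\alpha\in I$, and restriction to $T$ is an isomorphism of $I$ onto $L$.
\end{proposition}

Let $W'\subseteq W$ be the stabilizer of $0$, and put $J = \sum_{w\in W'}\sgn(w)\,w$. Since $W = \cyc W'$, formula \eqref{eq:flag} says that $(\pi_{*}f)_{T} = NJf/\Delta$.

\begin{lemma}\label{lem:push}\hfil
\begin{enumeratea}
\item The polynomial $f_{0} = \prod_{i=1}^{p-1}(x_{i}-x_{0})^{i}$ satisfies $\pi_{*}f_{0} = p$. Hence $p\in I$, and $p\alpha = 0$ for every $\alpha\in\ch{G}$ with $\alpha_{T} = 0$.
\item For $w\in W$ and $f\in R$ we have $\pi_{*}(wf) = \sgn(w)\,\pi_{*}f$ in $\ch{G}$.
\end{enumeratea}
\end{lemma}

\begin{proof}
By Vandermonde's determinant $Jf_{0} = \Delta$, so $\pi_{*}f_{0}\in\ch[0]{G} = \ZZ$ equals $N\Delta/\Delta = p$. Thus $p\alpha = \pi_{*}(\alpha_{T}f_{0})$, and (a) follows.

For (b) we may assume that $w$ is a simple transposition. Let $Q$ be the corresponding parabolic subgroup, so that $F\to G/Q$ is a $\PP^{1}$-bundle. Since $p\geq3$, the Levi factor of $Q$ is $\GL_{2}\times\gm^{p-3}$, and so $\ch{G}(G/Q)$ is the ring of $w$-invariants in $R$. Therefore $f + wf$ is a pullback from $G/Q$. Its pushforward to $G/Q$ is then zero, and so is its pushforward to a point.
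\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ideal}]
The class $\chern_{p^{2}-1}(\gl)$ restricts to $0$ on $T$, because $\gl$ has only $p^{2}-p$ non-zero weights. By the projection formula it annihilates $I$. Its restriction to $\Gamma$ is $e$, a non-zero element of the domain $\FF[\xi,\eta]$. Hence every $\alpha\in I$ has $\alpha_{\Gamma} = 0$, and consequently $\alpha_{T}\in L$.

\emph{Surjectivity.} Let $f\in L$ be homogeneous. By Lemma~\ref{lem:tate} we can write $f = Nh$. Then
   \[
   \bigl(\pi_{*}(\Delta h)\bigr)_{T} = \sum_{w\in W}wh = (p-1)!\,f
   \quad\text{and}\quad
   \bigl(\pi_{*}(f_{0}f)\bigr)_{T} = pf,
   \]
so $f$ is in the image of $I$.

\emph{Injectivity.} Since $\sigma$ is even, $\pi_{*}$ vanishes on $(\sigma-1)R$. So Lemma~\ref{lem:tate} gives, for homogeneous $h\in R$,
   \begin{equation}\label{eq:criterion}
   Nh = 0 \ \text{ and }\ \eps(h) = 0 \quad\Longrightarrow\quad \pi_{*}h = 0.
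   \end{equation}

Let $f\in R^{d}$ satisfy $(\pi_{*}f)_{T} = 0$, and put $h = Jf$. By Lemma~\ref{lem:push} we have $p\,\pi_{*}f = 0$ and $\pi_{*}h = (p-1)!\,\pi_{*}f$, so it suffices to prove that $\pi_{*}h = 0$. We know that $Nh = 0$, so by \eqref{eq:criterion} we may assume that $\eps(h)\neq0$. Thus
   \begin{equation}\label{eq:three}
   Nh = 0, \qquad \kappa h = -h, \qquad \eps(h)\neq0.
   \end{equation}
By Lemma~\ref{lem:tate} and \eqref{eq:kappa}, these conditions imply $d\equiv1\pmod p$ and $\lambda^{d} = -1$. They therefore determine $d$ modulo $p^{2}-p$.

Now consider
   \[
   h_{0} = \prod_{0<i<j}(x_{j}-x_{i}), \quad\text{of degree } d_{0} = \binom{p-1}{2}.
   \]
Since $d_{0}<\binom{p}{2}$, we have $\pi_{*}h_{0} = 0$. As $h_{0}$ is antisymmetric under $W'$, this gives $(p-1)!\,Nh_{0} = NJh_{0} = 0$. So $h_{0}$ also satisfies \eqref{eq:three}. It follows that $d = d_{0} + m(p^{2}-p)$, where $m\geq0$ because $d_{0}<p^{2}-p$. Since $\eps(\delta^{m}h_{0})\neq0$, there is an integer $n$ such that \eqref{eq:criterion} applies to $h - n\delta^{m}h_{0}$. Finally, $\delta$ is the restriction of $\chern_{p^{2}-p}(\gl)$ to $T$, so
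   \[
   \pi_{*}h = n\,\pi_{*}(\delta^{m}h_{0}) = n\,\chern_{p^{2}-p}(\gl)^{m}\,\pi_{*}h_{0} = 0.\qedhere
   \]
\end{proof}

\section{On $G/\Gamma$}\label{sec:orbit}

We turn to the quotient $\ch{G}/I$. By Proposition~\ref{prop:ideal}, restriction to $\Gamma$ is well defined on it.

\begin{proposition}\label{prop:quotient}
Restriction to $\Gamma$ is an isomorphism of $\ch{G}/I$ onto $\FF[q,r]$.
\end{proposition}

The inverse will be given by integration over $X\simeq G/\Gamma$. This variety is not proper, but the next lemma shows that the failure is invisible modulo $I$. Let $D = P\setminus G$ be the hypersurface of singular matrices.

\begin{lemma}\label{lem:boundary}
The image of $\int\colon\ch{G}(D)\to\ch{G}$ lies in $I$.
\end{lemma}

\begin{proof}
Let $D'\subseteq D\times F$ be the closed invariant subscheme of pairs in which the matrix kills the line of the flag. For $1\leq j\leq p-1$, let $D_{j}\subseteq D$ be the smooth connected locus where the kernel has dimension $j$. These loci stratify $D$. Over $D_{j}$ the projection $D'\to D$ is a tower of projective bundles: one chooses a line in the kernel and then completes it to a flag. The Euler characteristic of its fibers is $j\,(p-1)!$, which is prime to $p$. By \eqref{eq:euler}, the pushforward is surjective modulo $p$ over each stratum. By the localization sequence and induction on the number of strata, $\ch{G}(D')\to\ch{G}(D)$ is surjective modulo $p$.

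The pushforward from $D'$ to a point factors through $\ch{G}(F)$, so it takes values in $I$. Since $p\in I$, the lemma follows.
\end{proof}

Let $\iota\colon X\to G\times G$ be the closed embedding of Lemma~\ref{lem:orbit}. Given $f\in\ch{\Gamma} = \ch{G}(X)$, choose $z\in\ch{G}(P\times P)$ whose restriction to the open subset $G\times G$ is $\iota_{*}f$, and set
   \[
   \tr(f) = \int z \ \in\ \ch{G}/I.
   \]
Two choices of $z$ differ by classes coming from $D\times P$ and $P\times D$. Both of these map properly to $D$, so $\tr(f)$ is well defined by Lemma~\ref{lem:boundary}. As $p\in I$, we obtain a map
   \[
   \tr\colon\FF[\xi,\eta]\longrightarrow\ch{G}/I.
   \]
It lowers degrees by $\dim X = p^{2}-1$, and it is $\ch{G}$-linear by the projection formula.

\begin{lemma}\label{lem:trace}
For all $f\in\FF[\xi,\eta]$ we have
   \[
   e\cdot\tr(f)_{\Gamma} = \sum_{g\in\SLf}gf.
   \]
\end{lemma}

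\begin{proof}
Every $z\in\ch{\Gamma}(P\times P)$ satisfies the fixed point formula
   \begin{equation}\label{eq:fixed}
   e^{2}\int z = \sum_{x\in\Gamma\times\Gamma}z|_{x}\quad\text{in }\FF[\xi,\eta].
   \end{equation}
Indeed, by the projective bundle formula it is enough to check this for $z = \zeta_{1}^{m}\zeta_{2}^{n}$, where $\zeta_{1}$, $\zeta_{2}$ are the two hyperplane classes and $0\leq m,n\leq p^{2}-1$. Then $\int z$ is $1$ if $m = n = p^{2}-1$, and is $0$ otherwise. The right hand side is $\bigl(\sum_{\ell\in\Lambda}\ell^{m}\bigr)\bigl(\sum_{\ell\in\Lambda}\ell^{n}\bigr)$ by Lemma~\ref{lem:orbit}(a), so \eqref{eq:fixed} follows from Lemma~\ref{lem:dickson}(b).

Apply this to the class $z$ that defines $\tr(f)$. All the fixed points lie in $G\times G$, where $z$ equals $\iota_{*}f$. So those outside $X$ contribute nothing. By Lemma~\ref{lem:orbit}(c) the others are the points $x = (g\sigma,g\tau)$, with $g\in\SLf$. The orbit map $G\to X$ through $x$ is \'etale, and it is $\Gamma$-equivariant when $\Gamma$ acts on $G$ by conjugation. Hence the tangent space of $X$ at $x$ is isomorphic to that of $P$ at the identity, and has top Chern class $e$. The tangent space of $P\times P$ has top Chern class $e^{2}$, so the normal space has top Chern class $e$. The self-intersection formula gives $z|_{x} = e\cdot f|_{x}$.

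Finally, $x$ is the translate of $(\sigma,\tau)$ by an element of $G(k)$ that induces $g$ on $\Gamma$. So $f|_{x}$ is the pullback of $f$ along $g^{-1}\colon\Gamma\to\Gamma$, that is, $gf$. Substituting in \eqref{eq:fixed} and cancelling $e$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quotient}]
We claim that $f\mapsto\tr(fu)$ is inverse to the restriction. If $f\in\FF[q,r]$, then Lemmas \ref{lem:trace} and \ref{lem:dickson}(c) give $\tr(fu)_{\Gamma} = f$. In particular $\tr(u)_{\Gamma} = 1$. Since $\tr(u)$ has degree $0$ and $p\in I$, this means that $\tr(u) = 1$. By linearity, $\tr(\alpha_{\Gamma}u) = \alpha\tr(u) = \alpha$ for every $\alpha\in\ch{G}/I$.
\end{proof}

\section{On $\cyc\ltimes T$}\label{sec:detection}

Here $k = \CC$. This section is needed only for the results on cohomology.

\begin{proposition}\label{prop:detection}
The restriction $\coh{G}\to\coh{T}\times\coh{\Gamma}$ is injective.
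\end{proposition}

\begin{proof}
Set $K = \cyc\ltimes T\subseteq G$. The inclusion of $\Gamma = \cyc\times\mmu$ in $K$ gives a map from the first of the two Hochschild--Serre spectral sequences
   \[
   E_{2}^{ij} = \rH^{i}(\cyc,\coh[j]{T})\Longrightarrow\coh[i+j]{K},
   \qquad
   \overline{E}{}_{2}^{ij} = \rH^{i}(\cyc,\coh[j]{\mmu})\Longrightarrow\coh[i+j]{\Gamma}
   \]
to the second. For $i>0$ the map $E_{2}^{ij}\to\overline{E}{}_{2}^{ij}$ is injective, by Lemma~\ref{lem:tate}. The second spectral sequence is that of a product, so it degenerates at the second page. Every differential of the first ends in a column $i>0$, so by induction on the page the first degenerates too. Hence $E_{\infty}^{ij}\to\overline{E}{}_{\infty}^{ij}$ is injective for $i>0$. These groups $E_{\infty}^{ij}$ are the graded pieces of the kernel of $\coh{K}\to\coh{T}$, which therefore injects into $\coh{\Gamma}$.

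Now let $\alpha\in\coh{G}$ vanish on $T$ and on $\Gamma$. We have just seen that it vanishes on $K$. After passing to maximal compact subgroups, $\rB K\to\rB G$ is a bundle whose fiber is the quotient of the flag manifold by a free action of $\cyc$. This fiber has Euler characteristic $p!/p$. The bundle is orientable, because $p$ is odd and $G$ is connected. So $(p-1)!\,\alpha = 0$, by the cohomological form of \eqref{eq:euler}. On the other hand $p\alpha = \pi_{*}(\alpha_{T}f_{0}) = 0$, as in Lemma~\ref{lem:push}(a). Hence $\alpha = 0$.
\end{proof}

We also recall the cohomology of $\Gamma$. By the K\"unneth formula it is killed by $p$ in positive degrees. There it is thus identified with the image of the Bockstein operator on $\rH^{*}(\rB\Gamma,\FF) = \FF[\xi,\eta]\otimes\bigwedge(a,b)$, the derivation that takes $a$ to $\xi$ and $b$ to $\eta$. It follows that $\coh[\even]{\Gamma} = \ch{\Gamma}$, and that $\coh[\odd]{\Gamma}$ is a free $\FF[\xi,\eta]$-module on one generator $\xi b - \eta a$ of degree $3$.

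\section{The proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{thm:splitting} and \ref{thm:chow}]
By Propositions \ref{prop:image}, \ref{prop:ideal} and \ref{prop:quotient}, we have a commutative diagram with exact rows
   \[
   \xymatrix{
   0\ar[r] & I\ar[r]\ar[d]^{\simeq} & {}\ch{G}\ar[r]\ar[d] & {}\FF[q,r]\ar[r]\ar[d]^{\xi=0} & 0\\
   0\ar[r] & L\ar[r] & R^{W}\ar[r]^-{\eps} & {}\FF[\eta^{p^{2}-p}]\ar[r] & 0.
   }
   \]
The left column is an isomorphism, so the right square is cartesian. The right column takes $q$ to $\eta^{p^{2}-p}$ and $r$ to $0$. For $f\in R^{W}$, let $\overline{f}\in\FF[q]$ be obtained from $\eps(f)$ by replacing $\eta^{p^{2}-p}$ with $q$; this identifies $R^{W}/L$ with $\FF[q]$. Then $\alpha\mapsto(\alpha_{T},\alpha_{\Gamma})$ is a ring isomorphism
   \begin{equation}\label{eq:pairs}
   \ch{G}\simeq\bigl\{(f,h)\in R^{W}\times\FF[q,r] : h\equiv\overline{f}\pmod r\bigr\}.
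   \end{equation}
Define
   \[
   \phi(f) = (f,\overline{f}), \qquad \rho = (0,r).
   \]
Then $\phi$ is the section required in Theorem~\ref{thm:splitting}, and $\phi(L) = I$ annihilates $\rho$. The algebra presented in Theorem~\ref{thm:chow} is $R^{W}\oplus\bigoplus_{j>0}(R^{W}/L)\rho^{j}$. It maps isomorphically, summand by summand, onto
   \begin{equation}\label{eq:sum}
   \ch{G} = \phi(R^{W})\oplus\bigoplus_{j>0}\bigl(0,\ \FF[q]\,r^{j}\bigr),
   \end{equation}
and this proves Theorem~\ref{thm:chow}.
\end{proof}

\begin{remark}
By \eqref{eq:moore}, the total Chern class of $\gl$ restricts to $1 - q + r^{p-1}$ on $\Gamma$. Hence $\phi(\delta) = (\delta,-q) = \chern_{p^{2}-p}(\gl)$ and $\rho^{p-1} = \chern_{p^{2}-1}(\gl)$. The section $\phi$ is characterized by its value on $\delta$ and by the condition that $\phi(f)_{\Gamma} = 0$ for $f\in L$, while $\rho$ is the only torsion class that restricts to $r$. So they are the section and the class constructed in \cite{vistoli}.
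\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:even} and Theorem~\ref{thm:cohomology}]
The restrictions to $T$ and to $\Gamma$ of a class in $\coh[\even]{G}$ are invariant under $W$ and $\SLf$ respectively, and they agree on $\mmu$. So $\coh[\even]{G}$ maps to the ring of pairs in \eqref{eq:pairs}. This map is injective by Proposition~\ref{prop:detection}, and its composite with the cycle map is bijective. Corollary~\ref{cor:even} follows.

Since $\coh[\odd]{T} = 0$, Proposition~\ref{prop:detection} embeds $\coh[\odd]{G}$ in the $\SLf$-invariants of $\coh[\odd]{\Gamma}$. The class $\beta$ is not zero, because a lifting of the universal bundle would split the map from $\pi_{1}(\GL_{p}) = \ZZ$ onto $\pi_{1}(G) = \ZZ/p\ZZ$. So its restriction $\beta_{\Gamma}$ is an invariant generator of the free $\FF[\xi,\eta]$-module $\coh[\odd]{\Gamma}$, and the invariants of this module are $\FF[q,r]\beta_{\Gamma}$. By Proposition~\ref{prop:quotient}, multiplication by $\beta$ therefore induces an isomorphism
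   \begin{equation}\label{eq:odd}
   \ch{G}/I\simeq\coh[\odd]{G}.
   \end{equation}
The class $\beta^{2}$ is killed by $2$ and by $p$, so it is zero. Thus $\coh{G} = \ch{G}[\beta]/(\beta^{2},I\beta)$. Since $I = \phi(L)$, this is Theorem~\ref{thm:cohomology}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
The ring $R^{W}\otimes\QQ$ is a polynomial ring on generators of degrees $2,\dots,p$, so the component of degree $m$ of $R^{W}$ is free of rank $a(m)$. The degrees of $q$ and $r$ are $p^{2}-p$ and $p+1$. It remains to count monomials in \eqref{eq:sum}, and in the ring $\ch{G}/I = \FF[q,r]$ of \eqref{eq:odd}.
\end{proof}

\section{On the ring $R^{W}$ when $p = 3$}\label{sec:three}

To deduce Theorem~\ref{thm:three} we need the presentation of $R^{W}$ found by Vezzosi (\cite[Lemma~3.2]{vezzosi}). It can be recovered quickly in the notation of Section~\ref{sec:torus}.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
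Set
   \[
   \gamma_{2} = y_{0}y_{1} + y_{1}y_{2} + y_{2}y_{0}, \qquad
   \theta = y_{0}^{2}y_{1} + y_{1}^{2}y_{2} + y_{2}^{2}y_{0}, \qquad
   \gamma_{3} = 2\theta + 3\nu.
   \]
The ring $S^{\mathrm{C}_{3}}$ is free over the symmetric polynomials, with basis $1$ and the cubic that defines $\theta$. Indeed, the difference between this cubic and its image under a transposition is, up to sign, the Vandermonde determinant, which divides every antisymmetric polynomial. Since $\rH^{1}(\mathrm{C}_{3},S) = 0$, the sequences \eqref{eq:resolution} stay exact on invariants. Hence $R^{\mathrm{C}_{3}}$ is free over the polynomial ring $\ZZ[\gamma_{2},\nu]$, with basis $1$, $\theta$.

The transposition $\kappa$ takes $(y_{0},y_{1},y_{2})$ to $(-y_{2},-y_{1},-y_{0})$. So it fixes $\gamma_{2}$, takes $\nu$ to $-\nu$, and takes $\theta$ to $\theta + 3\nu$. For $f,h\in\ZZ[\gamma_{2},\nu]$, the element $f + h\theta$ is therefore fixed exactly when $\kappa h = h$ and $f - \kappa f = 3\nu h$. This means that $h = 2h'$ with $h'\in\ZZ[\gamma_{2},\nu^{2}]$, and that the part of $f$ which is odd in $\nu$ equals $3\nu h'$. Thus $R^{W}$ is free over $\ZZ[\gamma_{2},\nu^{2}]$, with basis $1$, $\gamma_{3}$.

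We have $\delta = -\nu^{2}$ and $\gamma_{3} = \pm\prod_{i<j}(y_{i}-y_{j})$. The formula for the discriminant of a cubic gives $\gamma_{3}^{2} = -4\gamma_{2}^{3} - 27\nu^{2}$. Hence
   \[
   R^{W} = \ZZ[\gamma_{2},\gamma_{3},\delta]\big/(27\delta - 4\gamma_{2}^{3} - \gamma_{3}^{2}).
   \]
By Proposition~\ref{prop:image} we have $L = (3,\gamma_{2},\gamma_{3})$, and the result follows from Theorems \ref{thm:chow} and~\ref{thm:cohomology}.
\end{proof}

\end{document}
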